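# A calculus proof of the Maxwell–Korn inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neff, Pauly and Witsch proved that a matrix field $P$ with vanishing tangential trace is controlled in $L^2$ by $\operatorname{sym}P$ and $\operatorname{Curl}P$. We prove this in every dimension using only the fundamental theorem of calculus and the Cauchy–Schwarz inequality. We integrate one column of $P$ across a slab containing the domain, choosing the primitive that takes opposite values on the two faces. With Wirtinger's inequality added, the same argument gives
$$\|P\|\le\sqrt2\,\Big(\|\operatorname{sym}P\|+\frac d\pi\|\operatorname{Curl}P\|\Big)$$
on every open subset of a slab of width $d$. Neither constant can be lowered.

## 1. Statement and previous work

Let $\Omega\subset\mathbb R^N$ be open. For $P:\Omega\to\mathbb R^{N\times N}$ put
$$\operatorname{sym}P=\tfrac12(P+P^T),\qquad \operatorname{skew}P=\tfrac12(P-P^T).$$
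The row-wise curl has the entries $\partial_jP_{ik}-\partial_kP_{ij}$ with $j<k$. Thus, if $p_1,\dots,p_N$ are the **columns** of $P$, then
$$|\operatorname{Curl}P|^2=\sum_{j<k}|\partial_jp_k-\partial_kp_j|^2 .$$
Here $|\cdot|$ is the Euclidean or Frobenius norm, and $\|\cdot\|$ will denote the $L^2$ norm. For a vector field $v$, the matrix $\nabla v$ has columns $\partial_jv$.

As in [1], the space $H_0(\operatorname{Curl};\Omega)$ of fields with vanishing tangential trace is defined as the closure of $C_c^\infty(\Omega;\mathbb R^{N\times N})$ in the norm
$$\|P\|_{H(\operatorname{Curl})}=\big(\|P\|^2+\|\operatorname{Curl}P\|^2\big)^{1/2}.$$

**Theorem 1.** *Let $\Omega$ be any open subset of the slab $\Sigma=(0,d)\times\mathbb R^{N-1}$. Every $P\in H_0(\operatorname{Curl};\Omega)$ satisfies*
$$\|P\|\le\sqrt2\,\|\operatorname{sym}P\|+\frac{1+\sqrt2}{2}\,d\,\|\operatorname{Curl}P\|. \tag{1}$$
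*Consequently,*
$$\frac{1}{3+2d^2}\,\|P\|_{H(\operatorname{Curl})}^2\le\|\operatorname{sym}P\|^2+\|\operatorname{Curl}P\|^2\le\|P\|_{H(\operatorname{Curl})}^2. \tag{2}$$

The main theorem of Neff, Pauly and Witsch [1, Theorem 13] is the norm equivalence (2), with some positive constant, for bounded domains with connected Lipschitz boundary. After a translation every bounded set lies in a slab $\Sigma$, so Theorem 1 contains their theorem in full.

### Previous proofs

I know of three kinds of proof.

1. **Helmholtz decomposition on the domain.** The proof in [1] combines this decomposition with Korn's first inequality and the Maxwell estimate. That estimate rests on the Weck–Picard compactness theorem and on the absence of harmonic Dirichlet fields. The constant is expressed through the Maxwell constant of $\Omega$, which Pauly [7] bounded explicitly for convex domains. The method is extended to partial boundary conditions in [2].

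2. **The Nečas–Lions lemma.** Lewintan and Neff [3] use the fact that the curl of a skew-symmetric field determines its gradient. They then apply the Nečas–Lions lemma, a compactness argument and an identification of the kernel. This covers all bounded Lipschitz domains and all exponents $1<p<\infty$.

3. **Harmonic analysis on $\mathbb R^N$.** Gmeineder and Spector [4], and Gmeineder, Lewintan and Neff [5], use the whole-space Helmholtz decomposition, Calderón–Zygmund estimates and Riesz potentials. The inequality on balls in [5] already gives the result on every bounded open set. In [6] the Helmholtz decomposition is replaced by a pointwise algebraic splitting, followed by an elliptic estimate and Sobolev's embedding.

The third kind is the simplest previously known to me. In $L^2$, its singular integral bounds reduce to Plancherel's theorem. It still requires inverting an elliptic symbol, and a potential or Sobolev-type estimate to control low frequencies.

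### What is new

The main contribution is the proof in Section 2. It uses no Helmholtz decomposition, elliptic equation, Fourier transform, negative norm, embedding theorem or compactness argument. It does not quote Korn's or Poincaré's inequality, and it is the same in every dimension. To my knowledge the sharp, dimension-free constants of Theorem 2 are also new. The $L^p$ results and partial boundary conditions of the papers above are not treated here.

Three ideas are borrowed. Writing $P$ as a gradient plus a remainder controlled by the curl is the scheme of [1]. Integrating along parallel lines is the usual proof of the Poincaré lemma. Identity (6) below is the classical one behind Korn's first inequality.

The new point is the choice of the constant of integration. It makes the boundary terms in that identity cancel, so the potential need not vanish on any boundary.

## 2. Proof of Theorem 1

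Both sides of (1) are continuous in the $H(\operatorname{Curl})$ norm. We may therefore take $P\in C_c^\infty(\Omega;\mathbb R^{N\times N})$ and extend it by zero. All norms below are taken over $\Sigma$, and we write $x=(x_1,x')$.

For a scalar or vector-valued $f\in C_c^\infty(\Sigma)$ define
$$Kf(x)=\frac12\int_0^{x_1}f(t,x')\,dt-\frac12\int_{x_1}^{d}f(t,x')\,dt .$$
Then $Kf$ is smooth on $\overline\Sigma$ and vanishes for large $|x'|$. Since $f$ vanishes on both faces of the slab,
$$K\partial_1f=f,\qquad \partial_jKf=K\partial_jf\quad(1\le j\le N),\qquad Kf(d,x')=-Kf(0,x'). \tag{3}$$
By Cauchy–Schwarz, $|Kf(x)|^2\le\frac d4\int_0^d|f(t,x')|^2\,dt$. Integrating over $\Sigma$ gives
$$\|Kf\|\le\frac d2\,\|f\|. \tag{4}$$

Now set
$$v=Kp_1,\qquad R=P-\nabla v .$$

**Step 1: the curl controls $R$.** By (3), the $j$-th column of $R$ is
$$p_j-\partial_jKp_1=K(\partial_1p_j-\partial_jp_1).$$
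Applying (4) to each column gives
$$\|R\|\le\frac d2\,\|\operatorname{Curl}P\|. \tag{5}$$

**Step 2: the symmetric part controls $\nabla v$.** Define the vector field $F$ by $F_i=\sum_j(v_j\,\partial_jv_i-v_i\,\partial_jv_j)$. The product rule gives $\operatorname{div}F=\sum_{i,j}\partial_iv_j\,\partial_jv_i-(\operatorname{div}v)^2$. Equivalently,
$$2|\operatorname{sym}\nabla v|^2=|\nabla v|^2+(\operatorname{div}v)^2+\operatorname{div}F. \tag{6}$$

By (3), both $v=Kp_1$ and $\partial_jv=K\partial_jp_1$ take opposite values at $(0,x')$ and $(d,x')$. Each term of $F$ is a product of two such factors, so $F(d,x')=F(0,x')$. Also, $F$ vanishes for large $|x'|$. Hence $\int_\Sigma\operatorname{div}F=0$, and
$$2\|\operatorname{sym}\nabla v\|^2=\|\nabla v\|^2+\|\operatorname{div}v\|^2\ge\|\nabla v\|^2. \tag{7}$$

**Step 3: conclusion.** By (7) and the triangle inequality,
$$\|P\|\le\sqrt2\,\|\operatorname{sym}\nabla v\|+\|R\|\le\sqrt2\,\|\operatorname{sym}P\|+(1+\sqrt2)\|R\|.$$
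Together with (5), this is (1).

Applying Cauchy–Schwarz to (1) gives
$$\|P\|^2\le(2+2d^2)\big(\|\operatorname{sym}P\|^2+\|\operatorname{Curl}P\|^2\big),$$
which yields the first inequality in (2). The second follows from $|\operatorname{sym}P|\le|P|$. ∎

This completes the proof of the theorem of [1]. The remaining sections contain refinements.

## 3. Sharp constants

For $N=1$ we have $P=\operatorname{sym}P$, so from now on let $N\ge2$.

**Theorem 2.** *For every open $\Omega\subset\Sigma$ and every $P\in H_0(\operatorname{Curl};\Omega)$,*
$$\|P\|\le\sqrt2\,\|\operatorname{sym}P\|+\frac{\sqrt2\,d}{\pi}\,\|\operatorname{Curl}P\|. \tag{8}$$
*Each constant is optimal, whatever the value of the other. Precisely, consider the inequality $\|P\|\le a\|\operatorname{sym}P\|+b\|\operatorname{Curl}P\|$ on $H_0(\operatorname{Curl};\Omega)$.*

*(i) If it holds for one nonempty open set $\Omega$, then $a\ge\sqrt2$.*

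*(ii) If it holds for all the boxes $\Omega=(0,d)\times(0,L)^{N-1}$, $L>0$, then $b\ge\sqrt2\,d/\pi$.*

**Proof of (8).** We use Wirtinger's inequality [9, Theorem 258]: a continuous, piecewise $C^1$, $2d$-periodic function $g$ of mean zero satisfies
$$\int_0^{2d}|g|^2\le\frac{d^2}{\pi^2}\int_0^{2d}|g'|^2 .$$
By (3), the function $g=Kf(\cdot,x')$, extended by $g(t+d)=-g(t)$, is of this kind. Its derivative on $(0,d)$ is $f(\cdot,x')$. Hence (4) and (5) hold with $d/\pi$ in place of $d/2$.

Take $P,v,R$ as in Section 2, and put $s=\|\operatorname{sym}P\|$ and $r=\|R\|$. Symmetric and skew-symmetric matrices are orthogonal, so (7) gives $\|\operatorname{skew}\nabla v\|\le\|\operatorname{sym}\nabla v\|$. Therefore
$$\|\operatorname{skew}P\|\le\|\operatorname{sym}\nabla v\|+\|\operatorname{skew}R\|\le s+\|\operatorname{sym}R\|+\|\operatorname{skew}R\|\le s+\sqrt2\,r .$$
It follows that
$$\|P\|^2\le s^2+(s+\sqrt2\,r)^2\le2(s+r)^2 .$$
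Since $r\le\frac d\pi\|\operatorname{Curl}P\|$, this proves (8).

**Proof of (i).** Take $0\ne\varphi\in C_c^\infty(\Omega)$, and let $w=(\partial_2\varphi,-\partial_1\varphi,0,\dots,0)$ and $P=\nabla w$. Then $\operatorname{Curl}P=0$ and $\operatorname{div}w=0$. Integrating (6) with $w$ in place of $v$ gives $\|P\|=\sqrt2\,\|\operatorname{sym}P\|\ne0$.

**Proof of (ii).** On the box take
$$P=u\,(e_1\otimes e_2-e_2\otimes e_1),\qquad u=\sin\frac{\pi x_1}{d}\,\prod_{k=2}^N\sin\frac{\pi x_k}{L}.$$
Since $u\in H_0^1(\Omega)$, we have $P\in H_0(\operatorname{Curl};\Omega)$. Moreover $\operatorname{sym}P=0$, $\|P\|^2=2\|u\|^2$, and
$$\|\operatorname{Curl}P\|^2=\sum_{k\ne2}\|\partial_ku\|^2+\sum_{k\ne1}\|\partial_ku\|^2=\pi^2\Big(\frac1{d^2}+\frac{2N-3}{L^2}\Big)\|u\|^2 .$$
Letting $L\to\infty$ gives $b\ge\sqrt2\,d/\pi$. ∎

## 4. Remarks

**The tangential Korn inequality.** Let $w\in H^1(\Omega;\mathbb R^N)$ with $\nabla w\in H_0(\operatorname{Curl};\Omega)$. Then (1) gives $\|\nabla w\|\le\sqrt2\,\|\operatorname{sym}\nabla w\|$. This is the variant of Korn's inequality stated in [1], with the optimal constant.

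**The direction of the slab.** For an orthogonal matrix $O$, the substitution $P(x)\mapsto O^TP(Ox+x_0)O$ preserves the three norms in (8). So $d$ may be the width of $\Omega$ in any direction.

**The weak boundary condition.** Vanishing tangential trace is sometimes defined through Green's formula. It then means that extension by zero to $\mathbb R^N$ commutes with $\operatorname{Curl}$. For bounded $\Omega$, both theorems hold under this definition too. Indeed, mollify the extended field at scale $\varepsilon$. The result is smooth, is compactly supported in a slab of width $d+4\varepsilon$, and converges in $H(\operatorname{Curl};\mathbb R^N)$. Apply (1) or (8) and let $\varepsilon\to0$.

**The trace-free version.** Let $\Pi X=\operatorname{sym}X-\frac1N(\operatorname{tr}X)I$. By (7),
$$2\|\Pi\nabla v\|^2=\|\nabla v\|^2+\Big(1-\frac2N\Big)\|\operatorname{div}v\|^2\ge\|\nabla v\|^2 .$$
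Apart from the inequality in (7), the proofs of (1) and (8) use only that $\operatorname{sym}$ is an orthogonal projection. Hence both hold, with the same constants, when $\operatorname{sym}$ is replaced by $\Pi$. Without explicit constants, this inequality is due to [8] for $N\ge3$ and to [5] for $N=2$.
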